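# Tensor-Structured Covariance Estimation from a Single Observation: Dimension-free Trade-offs between Accuracy and Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We estimate the covariance matrix of a random tensor with $m\ge3$ modes and $d$ entries, assuming that this matrix is close to a tensor train, a CANDECOMP/PARAFAC sum, or any other tensor network with bounded ranks. We construct a hierarchy of estimators. The one at level $\ell$ runs in time $d^{O(\ell)}$ and satisfies a dimension-free oracle inequality, with no spectral gap and no condition on the sample size $n$. If every mode has effective rank $r$, its variance is of order $r^m/(n\ell^{m/2-1})$ over a polynomial range of levels, and we prove a low-degree lower bound of the same form. Consequently, well-conditioned matrices can be estimated to any fixed relative accuracy in polynomial time whenever consistent estimation is possible at all. For modes of comparable size, one observation is enough. Under a weak spectral gap, the minimax rate is attained as well.

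## 1. Introduction

Let $\mathbf X,\mathbf X_1,\dots,\mathbf X_n$ be i.i.d. centered random elements of $\mathbb R^{p_1}\otimes\dots\otimes\mathbb R^{p_m}$, and put $d=p_1\cdots p_m$. Our goal is to recover $\Sigma=\mathbb E\mathbf X\mathbf X^\top$ in the Frobenius norm. When $\Sigma$ is well conditioned, the sample covariance
$$\widehat\Sigma=\frac1n\sum_{i=1}^n\mathbf X_i\mathbf X_i^\top$$
has small relative error only if $n\gg d$. Multiway data sets are rarely that large, and some consist of a single array.

Kronecker structure reduces this requirement drastically. If the data are Gaussian and $\Sigma$ is one Kronecker product, maximum likelihood succeeds once $nd\gg\max_vp_v^2$ (Franks et al., 2026; He and Cheng, 2026). Sums of products of two factors can be treated by a singular value decomposition (Tsiligkaridis and Hero, 2013), and Puchkin and Rakhuba (2024) gave dimension-free bounds for them. Neither approach covers sums with three or more factors. We study the general model
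$$\Sigma=\sum_{k_1=1}^{R_1}\cdots\sum_{k_m=1}^{R_m}c_{k_1\dots k_m}\,A^{(1)}_{k_1}\otimes\dots\otimes A^{(m)}_{k_m},\qquad m\ge3.\tag{1}$$
It contains CANDECOMP/PARAFAC sums of $K$ terms, with $R_v=K$. It also contains every tensor network, with $R_v$ equal to the product of the bond dimensions at the vertex $v$.

The closest work is that of Patarusau, Puchkin, Rakhuba and Noskov (2025). They considered three-mode tensor trains, for which $(R_1,R_2,R_3)=(J,JK,K)$. For bounded $J,K$ and effective ranks of order $r$, their polynomial-time estimator has error of order $\|\Sigma\|r/\sqrt n$, provided that
$$n\gtrsim r^4\qquad\text{and}\qquad\gamma\gtrsim\|\Sigma\|\,r^2/\sqrt n.\tag{2}$$
Here $\gamma$ is the least nonzero singular value of the relevant unfoldings. In the well-conditioned case, the first condition reads $n\gtrsim d^{4/3}$, and at that sample size $\widehat\Sigma$ is already consistent. The authors name (2) as the main weakness of their theorem. They leave open whether $r^2$ can be lowered to $r^{3/2}$, the threshold of Zhang and Xia (2018) for independent noise.

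For a rank-one signal in independent noise, that threshold can be crossed by spending more time (Bhattiprolu et al., 2017; Wein et al., 2019). Kothari and Xu (2026) and Li (2025) proved that this already happens within polynomial time. Covariance estimation is a different setting. The signal has arbitrary singular values, and the law of the noise depends on the unknown $\Sigma$. Moreover, for $n=1$ the $d^2$ entries of the noise are functions of only $d$ random variables.

**Contribution.** We describe how the accuracy in model (1) depends on the running time.

- In time $d^{O(\ell)}$ we obtain squared error of order $\|\Sigma\|^2r^m/(n\ell^{m/2-1})$. Neither condition in (2) is needed, and the model may be misspecified (Theorem 2.2).
- For well-conditioned matrices, the necessary condition $nd\gg\max_vp_v^2$ suffices for any fixed relative accuracy in polynomial time (Corollary 2.4). For three equal modes, this replaces $n\gtrsim d^{4/3}$ by $n=1$.
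- The rate $\|\Sigma\|r/\sqrt n$ holds for every $n$ under a much smaller gap (Theorem 2.5). For $m=3$, it is enough that $\gamma\gtrsim\|\Sigma\|r^{3/2}/(\ell^{1/4}\sqrt n)$. The level $\ell=1$ answers the question above.
- Polynomials of degree $\ell$ cannot improve on the trade-off (Theorem 2.6).

**Paper structure.** Section 2 describes the algorithm and states the results. The paper is theoretical and has no experiments. The proofs are in the appendices.

**Notation.** Put $\mathbb H_v=\mathbb R^{p_v}\otimes\mathbb R^{p_v}$. The rearrangement $\mathcal R$ is the linear isometry onto $\mathbb H_1\otimes\dots\otimes\mathbb H_m$ defined by $\mathcal R(\bigotimes_vA_v)=\bigotimes_v\operatorname{vec}(A_v)$. The unfolding $\mathtt m_v(\mathcal T)$ has its rows indexed by mode $v$. We write $\mathbb M_R$ for the set of tensors with $\operatorname{rank}\mathtt m_v(\mathcal T)\le R_v$ for all $v$, so that (1) means $\mathcal R(\Sigma)\in\mathbb M_R$. We put
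$$\nu^2=R_1\cdots R_m/\max_vR_v,$$
which equals $JK$ for a three-mode tensor train. The partial trace over a set $S$ of modes is $\operatorname{Tr}_S$. The operator, Frobenius and nuclear norms are $\|\cdot\|$, $\|\cdot\|_{\mathrm F}$ and $\|\cdot\|_*$. Constants $C,c$ are absolute, and $C_m,c_m$ depend only on $m$.

## 2. Main results

The estimator uses a computable norm taken from the symmetric extension hierarchy of Doherty et al. (2004). Fix $\ell\ge1$. For a matrix $B$ on $\mathbb H_v$, let
$$\Lambda_v(B)=\frac1\ell\sum_{b=1}^{\ell}I^{\otimes(b-1)}\otimes B\otimes I^{\otimes(\ell-b)}.$$
Define a linear map $\Lambda$ by
$$\Lambda(B_2\otimes\dots\otimes B_m)=B_2\otimes\Lambda_3(B_3)\otimes\dots\otimes\Lambda_m(B_m).$$
Let $\mathbb D_\ell$ be the set of matrices $\rho=\Lambda^*(\varrho)$, with $\varrho\succeq0$ and $\operatorname{Tr}\varrho=1$, that are invariant under the partial transposition of each mode. Since $\Lambda$ preserves positivity and the identity, every such $\rho$ is positive semidefinite with unit trace. Set
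$$\|\mathcal E\|_{(\ell)}^2=\max_{\rho\in\mathbb D_\ell}\operatorname{Tr}\big(\mathtt m_1(\mathcal E)\,\rho\,\mathtt m_1(\mathcal E)^\top\big).\tag{3}$$
This is a semidefinite program of size at most $d^{2\ell}$. Barak and Moitra (2016) and Foster and Risteski (2019) used related norms for tensor completion.

Below, $\operatorname{HOSVD}(\mathcal A)$ projects every mode $v$ of $\mathcal A$ onto the $R_v$ leading left singular vectors of $\mathtt m_v(\mathcal A)$.

> **Algorithm 1.**
> **Input:** a tensor $\mathcal Y$, ranks $R$, a level $\ell$, a number of steps $T$.
>
> Put $\mathcal S_0=0$, $\lambda_t=2^{-t}\|\mathcal Y\|_{\mathrm F}$ and $\beta=2^{m/2+3}(1+\sqrt m)^2\nu$. For $t=0,\dots,T-1$:
>
> 1. Compute $\mathcal D_t=\operatorname{argmin}\{\|\mathcal D\|_{\mathrm F}:\ \|\mathcal Y-\mathcal S_t-\mathcal D\|_{(\ell)}\le\lambda_t\}$.
> 2. If $\|\mathcal D_t\|_{\mathrm F}>\beta\lambda_t$, stop.
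> 3. Put $\mathcal S_{t+1}=\operatorname{HOSVD}(\mathcal S_t+\mathcal D_t)$.
>
> **Output:** the last computed iterate, denoted by $\widehat{\mathcal T}$.

Each step is a convex program that can be solved in time $d^{O(\ell)}$, with polylogarithmic dependence on the precision. We treat these programs and the singular value decompositions as solved exactly. The algorithm does not need to know the noise level.

Given $\delta\in(0,1)$, we run Algorithm 1 with $\mathcal Y=\mathcal R(\widehat\Sigma)$ and $T=\lceil\log_2(nd/\delta)\rceil$, and we put $\widetilde\Sigma=\mathcal R^{-1}(\widehat{\mathcal T})$.

**Assumption 2.1.** *We have $\mathbf X=L\boldsymbol\xi$, where $L$ is a deterministic matrix and $\boldsymbol\xi$ is centered with identity covariance. For some $\omega\ge1$, either (a) the coordinates of $\boldsymbol\xi$ are independent with $\psi_2$-norms at most $\omega$, or (b) $\boldsymbol\xi$ is an $\omega$-Lipschitz image of a standard Gaussian vector.*

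We call $(\sigma;r_1,\dots,r_m)$, with all $r_v\ge1$, an *envelope* of $\Sigma$ if
$$\Sigma\preceq\sigma\,\Phi_1\otimes\dots\otimes\Phi_m\quad\text{for some}\quad0\preceq\Phi_v\preceq I\ \text{ with }\ \operatorname{Tr}\Phi_v\le r_v.$$
The choice $(\|\Sigma\|;p_1,\dots,p_m)$ is always valid. We number the modes so that $r_1\ge\dots\ge r_m$. If this order is unknown, one can use the infimal convolution of the norms (3) over all choices of the first two modes. It lies between the injective norm and each of them, so all the proofs still apply.

**Theorem 2.2.** *Let Assumption 2.1 hold, and let $(\sigma;r_1,\dots,r_m)$ be an envelope of $\Sigma$. For arbitrary $n,\ell\ge1$, put*
$$q=\big\lceil m\ell\log(3m^2\ell\,r_1\cdots r_m)+\log(1/\delta)\big\rceil,\qquad\zeta=\frac{q^2}{\ell}\Big(1+\frac{q^2}n\Big),$$
$$\mathtt r_\ell=r_1^2+\sqrt{(r_1^2+\zeta)(r_2^2+\zeta)}\ \prod_{v=3}^m\sqrt{1+r_v^2/\ell}.$$
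*Then, with probability at least $1-2\delta$,*
$$\|\widetilde\Sigma-\Sigma\|_{\mathrm F}\le\overline{\mathbf b}+C_m\,\nu\,\omega^2\sigma\sqrt{\frac{\mathtt r_\ell}n},$$
*where*
$$\overline{\mathbf b}=\inf_{\mathcal T\in\mathbb M_R}\Big\{\|\mathcal R(\Sigma)-\mathcal T\|_{\mathrm F}+C_m\nu\min_v\|\mathtt m_v(\mathcal R(\Sigma)-\mathcal T)\|\Big\}.$$

The ambient dimensions do not enter the bound, even through a logarithm. If all $r_v$ equal $r$ and $\zeta\le r^2$, then
$$\mathtt r_\ell\asymp_m r^m/\ell^{m/2-1}.\tag{4}$$
Up to logarithmic factors, the condition $\zeta\le r^2$ means $\ell\le\min\{r^2,(nr^2)^{1/3}\}$. Thus (4) holds up to $\ell\approx r^{2/3}$ for one observation. For $n\ge r^4$ it holds up to $\ell\approx r^2$, where the variance reaches the parametric order $r^2/n$.

In model (1), envelopes follow from bounds on partial traces. The effective dimensions of Patarusau et al. (2025), rounded up to $1$ if necessary, satisfy the hypothesis of the next statement.

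**Proposition 2.3.** *Let $\mathcal R(\Sigma)\in\mathbb M_R$, and let $r_v\ge1$ be such that $\|\operatorname{Tr}_S\Sigma\|\le\|\Sigma\|\prod_{v\in S}r_v$ for all $S$. Then $(2^{m-1}R_1\cdots R_m\|\Sigma\|;\,r_1,\dots,r_m)$ is an envelope of $\Sigma$.*

There is no logarithmic factor in (4), so a constant level gains an arbitrary constant factor. For a well-conditioned matrix, $\|\Sigma\|^2r^m$ is the order of $\|\Sigma\|_{\mathrm F}^2$. This has the following consequence.

**Corollary 2.4.** *Fix $m$, $R$, $\omega$, $\kappa$ and $\varepsilon\in(0,1)$. Consider a sequence of problems satisfying Assumption 2.1 and (1), with $p_1\ge\dots\ge p_m\ge2$ and $\sqrt d\,\|\Sigma\|\le\kappa\|\Sigma\|_{\mathrm F}$. Suppose that*
$$nd/p_1^2\to\infty.$$
*Take $\delta=1/(np_2)$ and the constant level $\ell=\lceil(C_m\nu\omega^2\kappa/\varepsilon)^4\rceil$. Then $\|\widetilde\Sigma-\Sigma\|_{\mathrm F}\le\varepsilon\|\Sigma\|_{\mathrm F}$ with probability tending to one. In particular, $n=1$ is allowed when $p_1=\dots=p_m\to\infty$.*

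The condition involving $\kappa$ holds whenever the condition number of $\Sigma$ is at most $\kappa$. A long tensor train can be grouped into three consecutive blocks of nearly equal size, so for such trains the level does not depend on the number of modes.

A spectral gap allows a further improvement. For a tensor $\mathcal S$, let $\mathsf P_v$ multiply the $v$-th unfolding of its argument from the left by the projector onto the column space of $\mathtt m_v(\mathcal S)$. Let $\mathsf Q_v$ multiply it from the right by the projector onto the row space. Put
$$\Pi_{\mathcal S}=\mathsf P_1\cdots\mathsf P_m+\sum_v(I-\mathsf P_v)\mathsf Q_v.$$
This is the tangent projector of Koch and Lubich (2010). Starting from $\widehat{\mathcal T}$, perform $T$ Gauss–Newton steps $\mathcal S\leftarrow\operatorname{HOSVD}(\Pi_{\mathcal S}\mathcal Y)$, as in Luo and Zhang (2023). Denote the resulting matrix by $\check\Sigma$.

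**Theorem 2.5.** *In the setting of Theorem 2.2, suppose that each $\mathtt m_v(\mathcal R(\Sigma))$ has rank exactly $R_v$, and that the least nonzero singular value $\gamma$ of these matrices satisfies $\gamma\ge C_m\nu\omega^2\sigma\sqrt{\mathtt r_\ell/n}$. Then, with probability at least $1-3\delta$,*
$$\|\check\Sigma-\Sigma\|_{\mathrm F}\le C_m\omega^2\log(e/\delta)\sqrt{\frac{\mathtt v}n},\qquad\mathtt v=\sum_vR_v\|\operatorname{Tr}_v\Sigma\|^2+\min_v\Big\{\|\operatorname{Tr}_v\Sigma\|^2\prod_{w\ne v}R_w\Big\}.$$

For a three-mode tensor train and $r_v$ as in Proposition 2.3, we have $\mathtt v\le2\|\Sigma\|^2(Jr_1^2+JKr_2^2+Kr_3^2)$. At a fixed confidence level, this is the leading term of Patarusau et al. (2025), now without second-order remainders or a condition on $n$. For equal modes of size $p$, bounded $\kappa$ and $\gamma\asymp\|\Sigma\|_{\mathrm F}$, one observation gives relative error of order $p^{1-m/2}$ in polynomial time.

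We turn to lower bounds, for Gaussian data. Let $\mathcal C$ be the class of matrices $I+A_1\otimes\dots\otimes A_m$ with symmetric factors and $\prod_v\|A_v\|\le1/2$. These matrices satisfy (1) with $R_v=2$.

In the submodel $\Phi\otimes I$, the sample consists of $N=nd/p_1$ independent vectors with covariance $\Phi$. The classical minimax squared risk for $\Phi$ is of order $\min\{p_1,p_1^2/N\}$ (see, e.g., the Fano argument in He and Cheng, 2026). Hence every estimator has squared risk at least $c\min\{d,p_1^2/n\}$ on $\mathcal C$. So the growth condition in Corollary 2.4 is necessary, and Theorem 2.5 has the minimax order for bounded ranks. The next theorem matches (4).

**Theorem 2.6.** *Let all $p_v\ge4$, and let $n,D\ge1$. Every estimator $\widehat S$ whose entries are polynomials of degree at most $D$ in the data satisfies*
$$\sup_{\Sigma\in\mathcal C}\mathbb E\|\widehat S-\Sigma\|_{\mathrm F}^2\ge\frac{c_m\,d}{nD^{m/2-1}}.$$
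*Moreover, there is a prior on $\{\Sigma\in\mathcal C:\|\Sigma-I\|_{\mathrm F}^2\ge c_md/(nD^{m/2-1})\}$ under which every polynomial $f$ of degree at most $D$ satisfies $(\mathbb Ef)^2\le2\,\mathbb E_{\Sigma=I}f^2$.*

In the low-degree framework (Kunisky et al., 2019), degree $D$ corresponds to time $d^{D}$, up to logarithmic factors in the exponent. Theorem 2.6 is therefore evidence that (4) is optimal. It is not a lower bound against all algorithms, and general forms of the low-degree conjecture are known to fail (Mao, 2026).

Three further limitations should be noted. Assumption 2.1 is stronger than the Hanson–Wright-type condition of Patarusau et al. (2025). We do not claim that the dependence on the ranks in Theorem 2.2 is optimal. For small $n$, the trade-off at levels above $(nr^2)^{1/3}$ remains open.

## References

- A. Bandeira, D. Kunisky, P. Nizić-Nikolac, L. Pesenti, R. Wang. Matrix concentration and equivalent operators on Fock spaces. arXiv:2610.01982, 2026.
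- B. Barak, A. Moitra. Noisy tensor completion via the sum-of-squares hierarchy. COLT, 2016.
- V. Bhattiprolu, V. Guruswami, E. Lee. Sum-of-squares certificates for maxima of random tensors on the sphere. RANDOM, 2017.
- A. Buchholz. Operator Khintchine inequality in non-commutative probability. Math. Ann., 2001.
- L. De Lathauwer, B. De Moor, J. Vandewalle. A multilinear singular value decomposition. SIAM J. Matrix Anal. Appl., 2000.
- A. Doherty, P. Parrilo, F. Spedalieri. Complete family of separability criteria. Phys. Rev. A, 2004.
- D. Foster, A. Risteski. Sum-of-squares meets square loss: fast rates for agnostic tensor completion. COLT, 2019.
- S. Foucart, H. Rauhut. *A Mathematical Introduction to Compressive Sensing.* Birkhäuser, 2013.
- C. Franks, R. Oliveira, A. Ramachandran, M. Walter. Near optimal sample complexity for matrix and tensor normal models via geodesic convexity. Ann. Statist., 2026.
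- U. Haagerup, S. Thorbjørnsen. Random matrices and K-theory for exact C\*-algebras. Doc. Math., 1999.
- H. He, G. Cheng. Tensor-normal maximum likelihood estimation at the operator-norm sample threshold. arXiv:2608.10488, 2026.
- S. Hopkins, J. Shi, D. Steurer. Tensor principal component analysis via sum-of-squares proofs. COLT, 2015.
- O. Koch, C. Lubich. Dynamical tensor approximation. SIAM J. Matrix Anal. Appl., 2010.
- P. Kothari, J. Xu. Smooth trade-off for tensor PCA via sharp bounds for Kikuchi matrices. SODA, 2026.
- D. Kunisky, A. Wein, A. Bandeira. Notes on computational hardness of hypothesis testing: predictions using the low-degree likelihood ratio. Preprint, 2019.
- C. Lancien. k-extendibility of high-dimensional bipartite quantum states. Random Matrices Theory Appl., 2016.
- M. Ledoux, M. Talagrand. *Probability in Banach Spaces.* Springer, 1991.
- Z. Li. A smooth computational transition in tensor PCA. Preprint, 2025.
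- Y. Luo, A. Zhang. Low-rank tensor estimation via Riemannian Gauss–Newton: statistical optimality and second-order convergence. JMLR, 2023.
- Mao. The polynomial-time low-degree conjecture is false. arXiv:2607.20318, 2026.
- E. Meckes, M. Meckes. Spectral measures of powers of random matrices. Electron. Commun. Probab., 2013.
- A. Patarusau, N. Puchkin, M. Rakhuba, F. Noskov. Dimension-free bounds for covariance estimation with tensor-train structure. arXiv:2510.08174, 2025.
- G. Pisier. Probabilistic methods in the geometry of Banach spaces. Lecture Notes in Math. 1206, 1986.
- N. Puchkin, M. Rakhuba. Dimension-free structured covariance estimation. COLT, 2024.
- T. Tsiligkaridis, A. Hero. Covariance estimation in high dimensions via Kronecker product expansions. IEEE Trans. Signal Process., 2013.
- A. Wein, A. El Alaoui, C. Moore. The Kikuchi hierarchy and tensor PCA. FOCS, 2019.
- A. Zhang, D. Xia. Tensor SVD: statistical and computational limits. IEEE Trans. Inform. Theory, 2018.

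## Appendix A. Additional notation and basic tools

For a random vector $F$ in a seminormed space, $\|F\|_{L_q}$ is the $L_q$-norm of its seminorm. If $F$ is a Hilbert-valued quadratic polynomial in Gaussian variables, hypercontractivity gives $\|F\|_{L_q}\le(q-1)\|F\|_{L_2}$ for $q\ge2$.

The HOSVD satisfies $\|\operatorname{HOSVD}(\mathcal A)-\mathcal A\|_{\mathrm F}\le\sqrt m\,\|\mathcal A-\mathcal T\|_{\mathrm F}$ for all $\mathcal T\in\mathbb M_R$ (De Lathauwer et al., 2000). With $\mu=1+\sqrt m$, it follows that
$$\|\operatorname{HOSVD}(\mathcal A)-\mathcal T\|_{\mathrm F}\le\mu\|\mathcal A-\mathcal T\|_{\mathrm F}\qquad\text{for all }\mathcal T\in\mathbb M_R.\tag{5}$$

**Lemma A.1.** *Formula (3) defines a norm that is invariant under orthogonal maps of the modes. It satisfies $\|\mathcal E\|_{(\ell)}\le\min_v\|\mathtt m_v(\mathcal E)\|$, and*
$$|\langle\mathcal E,\mathcal T\rangle|\le s^{m/2}\nu\,\|\mathcal E\|_{(\ell)}\|\mathcal T\|_{\mathrm F}\qquad\text{for all integers }s\ge1\text{ and all }\mathcal T\in\mathbb M_{sR}.\tag{6}$$

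**Proof.** The quantity $\|\mathcal E\|_{(\ell)}$ is a maximum of seminorms, and $\mathbb D_\ell$ is invariant under orthogonal maps of the modes. For unit vectors $u_v$, the matrix $\bigotimes_{v\ge2}u_vu_v^\top$ belongs to $\mathbb D_\ell$. Hence $|\langle\mathcal E,\bigotimes_vu_v\rangle|\le\|\mathcal E\|_{(\ell)}$.

Expand $\mathcal T$ in orthonormal bases of the column spaces of its unfoldings, in all modes except one with the largest $R_v$. This writes $\mathcal T$ as a sum of at most $s^{m-1}\nu^2$ orthogonal rank-one tensors. The Cauchy–Schwarz inequality gives (6).

Let $Z=\mathtt m_1(\mathcal E)^\top\mathtt m_1(\mathcal E)$. For $v=1$ the upper bound follows from $\operatorname{Tr}(\rho Z)\le\|Z\|$. For $v\ge2$, consider a vector with Schmidt decomposition $z=\sum_is_ie_i\otimes f_i$, where $e_i\in\mathbb H_v$. For any vector $y$, put $y_{ij}=\langle y,e_i\otimes f_j\rangle$. The partial transpose in mode $v$ satisfies
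$$y^\top(zz^\top)^{\top_v}y=\sum_{i,j}s_is_jy_{ij}y_{ji}\le\sum_{i,j}s_i^2y_{ij}^2.$$
Summing over the rows $z$ of $\mathtt m_1(\mathcal E)$ gives $Z^{\top_v}\preceq\mathtt m_v(\mathcal E)\mathtt m_v(\mathcal E)^\top\otimes I$. It remains to use $\operatorname{Tr}(\rho Z)=\operatorname{Tr}(\rho Z^{\top_v})$. ∎

**Lemma A.2.** *Let Assumption 2.1 hold, and let $x_i,x_i'$ be independent $\mathcal N(0,\Sigma')$ vectors, where $\Sigma'\succeq\Sigma$. For every seminorm on matrices and every $q\ge1$,*
$$\|\widehat\Sigma-\Sigma\|_{L_q}\le\frac{C\omega^2}n\Big\|\sum_{i=1}^nx_ix_i'^\top\Big\|_{L_q}.$$

**Proof.** By Jensen's inequality, enlarging the covariance of a centered Gaussian vector increases the mean of every convex function of it. So we may take $\Sigma'=\Sigma=LL^\top$. Let $L_a$ be the columns of $L$.

In case (a), split $n(\widehat\Sigma-\Sigma)$ into
$$\sum_{i}\sum_{a\ne b}\xi_{ia}\xi_{ib}L_aL_b^\top\qquad\text{and}\qquad\sum_{i,a}(\xi_{ia}^2-1)L_aL_a^\top.$$
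Decoupling (Foucart and Rauhut, 2013, Theorem 8.11) bounds the $L_q$-norm of the first sum by four times that of $\sum_{i,a,b}\xi_{ia}\xi'_{ib}L_aL_b^\top$, where the $\xi'_{ib}$ are independent copies.

By symmetrization and tail comparison (Ledoux and Talagrand, 1991, Lemma 4.6), independent centered coefficients of a vector series may be replaced, at a constant cost, by symmetric coefficients whose tails dominate theirs up to constants. We thus replace $\xi_{ia}$ and $\xi'_{ib}$ by $\omega g_{ia}$ and $\omega g'_{ib}$, with independent standard Gaussian $g,g'$. In the second sum we replace $\xi_{ia}^2-1$ by $\omega^2g_{ia}g'_{ia}$. The resulting diagonal sum is the average of $\omega^2\sum_{i,a,b}\epsilon_a\epsilon_bg_{ia}g'_{ib}L_aL_b^\top$ over random signs $\epsilon_a$, so Jensen's inequality finishes this case.

In case (b), we use the Maurey–Pisier inequality $\|f(g)-\mathbb Ef(g)\|_{L_q}\le\frac\pi2\|Df(g)g'\|_{L_q}$ (Pisier, 1986, Theorem 2.2). It bounds $\|n(\widehat\Sigma-\Sigma)\|_{L_q}$ by $\frac\pi2\|\sum_i(\mathbf X_iy_i^\top+y_i\mathbf X_i^\top)\|_{L_q}$. Here the $y_i$ are conditionally independent centered Gaussian vectors with covariance at most $\omega^2\Sigma$. In each of the two sums, replace $y_i$ by $\omega x_i'$. Then apply the same argument to the centered vectors $\mathbf X_i$. ∎

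## Appendix B. Proof of Proposition 2.3

Equip the $p_v\times p_v$ matrices with the norm $\max\{\|A\|,\|A\|_*/r_v\}$. View the column space of $\mathtt m_v(\mathcal R(\Sigma))$ as a space of such matrices. By Auerbach's lemma, it has a basis of unit vectors $A^{(v)}_k$ whose coordinate functionals have norm one. Extend these functionals by the Hahn–Banach theorem. In these bases, each coefficient in (1) equals $\langle\Sigma,\bigotimes_vB_v\rangle$, with every $B_v$ in the dual unit ball.

That ball is the convex hull of the matrices with $\|B\|\le1/r_v$ and the rank-one matrices of norm one. So it suffices to bound $\langle\Sigma,B_S\otimes uw^\top\rangle$, where $\|B_S\|\le\prod_{v\in S}r_v^{-1}$ and $u,w$ are unit vectors on the modes outside $S$. Let $\mathbf X(u)$ be the contraction of $\mathbf X$ with $u$. By the Cauchy–Schwarz inequality,
$$|\langle\Sigma,B_S\otimes uw^\top\rangle|=|\mathbb E\,\mathbf X(u)^\top B_S\mathbf X(w)|\le\|B_S\|\,\|\operatorname{Tr}_S\Sigma\|\le\|\Sigma\|.$$
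Thus all coefficients in (1) are at most $\|\Sigma\|$ in absolute value.

Write $|A|=(A^\top A)^{1/2}$. For $A=\bigotimes_vA_v$ and any vector $x$,
$$2|x^\top Ax|\le x^\top\big(|A|+|A^\top|\big)x\le x^\top\bigotimes_v\big(|A_v|+|A_v^\top|\big)\,x.$$
Summing over the terms of (1) proves the claim with $\Phi_v=\frac1{2R_v}\sum_k\big(|A_k^{(v)}|+|A_k^{(v)\top}|\big)$. ∎

## Appendix C. Proofs of Theorem 2.2 and Corollary 2.4

The argument has a deterministic part and a probabilistic part. They are proved in Appendices D and E.

**Theorem C.1.** *For every $\mathcal Y$ and every $\mathcal T\in\mathbb M_R$, the output of Algorithm 1 satisfies*
$$\|\widehat{\mathcal T}-\mathcal T\|_{\mathrm F}\le C_m\nu\big(\|\mathcal Y-\mathcal T\|_{(\ell)}+2^{-T}\|\mathcal Y\|_{\mathrm F}\big).$$

**Theorem C.2.** *Let $x_i,x_i'$ be independent $\mathcal N(0,\Phi_1\otimes\dots\otimes\Phi_m)$ vectors, with $\Phi_v$ as in the definition of an envelope. Put $\mathcal G=\mathcal R(\sum_{i=1}^nx_ix_i'^\top)$. With $q$ and $\mathtt r_\ell$ from Theorem 2.2,*
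$$\big(\mathbb E\|\mathcal G\|_{(\ell)}^q\big)^{1/q}\le C\sqrt{n\,\mathtt r_\ell}.$$

**Proof of Theorem 2.2.** Put $\widehat{\mathcal E}=\mathcal R(\widehat\Sigma-\Sigma)$. By Lemma A.2, Theorem C.2 and Markov's inequality, the following two bounds hold together with probability at least $1-2\delta$:
$$\|\widehat{\mathcal E}\|_{(\ell)}\le C\omega^2\sigma\sqrt{\mathtt r_\ell/n},\qquad2^{-T}\|\mathcal Y\|_{\mathrm F}\le2^{-T}\operatorname{Tr}\widehat\Sigma\le\|\Sigma\|/n\le\sigma/n.\tag{7}$$
By Lemma A.1, $\|\mathcal Y-\mathcal T\|_{(\ell)}\le\|\widehat{\mathcal E}\|_{(\ell)}+\min_v\|\mathtt m_v(\mathcal R(\Sigma)-\mathcal T)\|$. Theorem C.1 and the triangle inequality complete the proof. ∎

**Proof of Corollary 2.4.** Use the envelope $(\|\Sigma\|;p_1,\dots,p_m)$. The squared relative error is at most $C_m\nu^2\omega^4\kappa^2\,\mathtt r_\ell/(nd)$. For $\ell\ge2$,
$$\frac{\mathtt r_\ell}{nd}\le\frac{p_1^2}{nd}+\frac\zeta{np_2^2}+\frac1{np_3}+\frac1{\sqrt\ell}.$$
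Since $nd/p_1^2\le np_3^{m-2}$, we have $np_2\ge np_3\to\infty$. Eventually $p_1\le nd/p_1\le np_2^{m-1}$, so $\zeta=O(\log^4(np_2))$. The first three terms therefore tend to zero. ∎

## Appendix D. Proof of Theorem C.1

Put $\epsilon=\|\mathcal Y-\mathcal T\|_{(\ell)}$ and $e_t=\|\mathcal S_t-\mathcal T\|_{\mathrm F}$.

**Step 1. Late iterations move little.** By (5) and the stopping rule, $\|\mathcal S_{t+1}-\mathcal S_t\|_{\mathrm F}\le\mu\beta\lambda_t$. So every computed iterate satisfies
$$\|\widehat{\mathcal T}-\mathcal S_t\|_{\mathrm F}\le2\mu\beta\lambda_t.\tag{8}$$
By (6), $e_0\le\nu\|\mathcal T\|_{(\ell)}\le\nu(\lambda_0+\epsilon)$. If $\epsilon>\lambda_0$, the theorem follows from (8) with $t=0$. Otherwise $e_0\le\beta\lambda_0$.

**Step 2. Early iterations contract.** Suppose that $t<T$, $\lambda_t\ge\epsilon$ and $e_t\le\beta\lambda_t$. Then $\Delta=\mathcal T-\mathcal S_t\in\mathbb M_{2R}$ is feasible in the convex program. Hence $\|\mathcal D_t\|_{\mathrm F}\le\beta\lambda_t$, and the algorithm does not stop. Optimality gives $\langle\mathcal D_t,\Delta-\mathcal D_t\rangle\ge0$, and feasibility gives $\|\Delta-\mathcal D_t\|_{(\ell)}\le2\lambda_t$. By (6),
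$$\|\Delta-\mathcal D_t\|_{\mathrm F}^2\le\langle\Delta,\Delta-\mathcal D_t\rangle\le2^{m/2+1}\nu\beta\lambda_t^2=\Big(\frac{\beta\lambda_t}{2\mu}\Big)^2.$$
Now (5) yields $e_{t+1}\le\beta\lambda_{t+1}$.

By induction, $e_t\le\beta\lambda_t$ at the first $t$ for which $\lambda_t<\epsilon$ or $t=T$. Applying (8) at this $t$ finishes the proof. ∎

## Appendix E. Proof of Theorem C.2

By orthogonal invariance, we may assume that $\Phi_v=\operatorname{diag}(\phi^{(v)})$. We append to each $\mathbb R^{p_v}$ one coordinate on which $\Phi_v$ vanishes. This can only increase $\|\mathcal G\|_{(\ell)}$.

Reshape $x_i$ and $x'_i$ into $(p_2\cdots p_m)\times p_1$ matrices $X_i$ and $X_i'$. Up to the order of the tensor factors,
$$Z=\mathtt m_1(\mathcal G)^\top\mathtt m_1(\mathcal G)=\sum_{i,k=1}^nX_iX_k^\top\otimes X_i'X_k'^\top,\qquad\mathbb EZ\preceq nr_1^2I.\tag{9}$$
Let $M$ be the partial transpose of $Z-\mathbb EZ$ in the odd modes $3,5,\dots$, and put $H=\Lambda(M)$. Both matrices are symmetric. Centering and partially transposing a Gram matrix is a device of Hopkins et al. (2015). The gain from symmetric extensions of random matrices was studied by Lancien (2016).

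We bound $H$ as a multiplication operator on polynomials of bounded degree. This view of matrix concentration, through a truncated Fock space, is developed by Bandeira et al. (2026).

### E.1. Operators on polynomials

Let $(g_z)$ be independent standard Gaussian variables, and give polynomials in them the $L_2$ inner product. The operators $a_z^-=\partial/\partial g_z$ and $a_z^+=g_z-a_z^-$ are mutually adjoint, and
$$a_z^-a_w^+=a_w^+a_z^-+\delta_{zw}.$$
On polynomials of degree at most $Q$, we have $\sum_za_z^+a_z^-\preceq Q$. For an operator $V$ on vector-valued polynomials, $\|V\|_Q$ denotes the norm of its compression to degree at most $Q$.

A *normally ordered* operator has the form
$$V_F=\sum_{\mathbf z,\mathbf w}F_{\mathbf z,\mathbf w}\otimes a^+_{z_1}\cdots a^+_{z_s}a^-_{w_1}\cdots a^-_{w_t},$$
where the $F_{\mathbf z,\mathbf w}$ are matrices. Its *flattening* $[F]$ is the block matrix with block rows $\mathbf z$ and block columns $\mathbf w$.

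The next lemma removes part of the index of the variables. It is an operator form of the idea behind the moment comparisons of Haagerup and Thorbjørnsen (1999) and Buchholz (2001).

**Lemma E.1.** *Suppose that the variables are indexed by pairs $z=(\alpha,j)$, and that $F_{\mathbf z,\mathbf w}=A_{\boldsymbol\alpha,\boldsymbol\alpha'}\otimes B_{\mathbf j,\mathbf j'}$ for $\mathbf z=(\boldsymbol\alpha,\mathbf j)$ and $\mathbf w=(\boldsymbol\alpha',\mathbf j')$. If all entries of the matrices $A_{\boldsymbol\alpha,\boldsymbol\alpha'}$ are nonnegative, then*
$$\|V_F\|_Q\le\|V_A\|_Q\,\|[B]\|,$$
*where $V_A$ acts on polynomials in variables indexed by $\alpha$ alone. In particular, $\|V_F\|_Q\le Q^{(s+t)/2}\|[F]\|$ for every $F$.*

**Proof.** Identify the $k$-th Wiener chaos with the symmetric tensors of order $k$. Then $a_w^-\psi=\sqrt k\,\psi(w,\cdot)$ and $a_z^+\psi=\sqrt{k+1}\operatorname{Sym}(e_z\otimes\psi)$. So $V_F$ acts on this chaos as $c\operatorname{Sym}\circ([F]\otimes I)$, where $c\ge0$ depends only on $k,s,t$. Different chaoses have orthogonal images, so it suffices to treat one.

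For a tensor $\psi$, form $\langle\psi\rangle$ by taking the Euclidean norm over all indices $j$ and over the matrix index belonging to $B$. This operation preserves the norm and the symmetry. The triangle inequality gives the entrywise bounds
$$\langle([F]\otimes I)\psi\rangle\le\|[B]\|\,([A]\otimes I)\langle\psi\rangle,\qquad\langle\operatorname{Sym}\varphi\rangle\le\operatorname{Sym}\langle\varphi\rangle.$$
Hence $\langle V_F\psi\rangle\le\|[B]\|\,V_A\langle\psi\rangle$ entrywise, which proves the first claim. For the second, let $\alpha$ take a single value and use $\|a^\pm\|_Q\le\sqrt Q$. ∎

### E.2. The main estimate

**Lemma E.2.** *For $Q=6q$, we have $\|H\|_Q\le Cn\,\mathtt r_\ell$.*

**Proof. Step 1. Normal ordering.** The entries of $x_i$ are $(\phi^{(1)}_{j_1}\cdots\phi^{(m)}_{j_m})^{1/2}g_{ij_1\dots j_m}$, and similarly for $x'_i$. We call the unprimed and the primed variables the two *layers*. In (9), each layer contributes a left variable $g_z$, from $X_i$, and a right variable $g_w$, from $X_k^\top$. We expand
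$$g_zg_w=a_z^+a_w^++a_z^-a_w^-+a_z^+a_w^-+a_w^+a_z^-+\delta_{zw}.$$
Call the five terms the *types* $++$, $--$, $+-$, $-+$ and $0$. The first sign refers to the left variable.

The pair of types $(0,0)$ produces $\mathbb EZ$. Therefore
$$H=\sum_{(\tau,\tau')\ne(0,0)}H_{\tau\tau'},$$
and each $H_{\tau\tau'}$ is normally ordered. Its coefficient is a tensor product of entrywise nonnegative factors, one for the sample index and one for each mode. So Lemma E.1 can remove any of these factors.

**Step 2. Removing the modes $v\ge3$.** Fix such a mode, drop its superscript, and put $h_v=\sqrt{1+r_v^2/\ell}$. Each copy of $\mathbb H_v$ has two legs, one for each layer. The factor of this mode is $\Lambda_v(F\otimes F')$. Here $F=\Phi_v$ if $\tau=0$, and $F=\sqrt{\phi_j\phi_k}\,e_je_k^\top$ otherwise; $F'$ is defined in the same way from $\tau'$. For even $v$, the row index $j$ belongs to the left variable and the column index $k$ to the right one. For odd $v$, the partial transposition exchanges them.

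In the flattening, the index of a variable is an output if its sign is $+$, and an input if its sign is $-$. A row index with sign $+$ therefore produces the vector
$$\chi=\sum_j\sqrt{\phi_j}\,e_j\otimes e_j,\qquad\|\chi\|^2\le r_v,$$
shared between a leg and the index of the variable. A column index with sign $-$ produces $\chi^\top$. We call these two cases *bends*. In all other cases, including type $0$, an index is simply passed along through $\Phi_v^{1/2}$.

It follows that the flattening has the form
$$\frac1\ell\sum_{b=1}^\ell U_b\,\Theta\,W_b^\top.$$
The map $U_b$ inserts a new copy of $\mathbb H_v$ at position $b$ among $\ell-1$ existing copies. Of its two legs, $u\in\{0,1,2\}$ are created by $\chi$, and the others are filled from auxiliary tensor factors through $\Phi_v^{1/2}$. The map $W_b$ has the same form with $u'$ bends. The map $\Theta$ permutes the auxiliary factors and does not depend on $b$.

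We have $\|U_b^\top U_b\|\le r_v^u$. For $b\ne b'$, the two copies of each $\chi$ in $U_b^\top U_{b'}$ are contracted along the index of the variable only. They yield the matrix $\Phi_v$ acting between legs of two different copies. So $U_b^\top U_{b'}$ is a permutation of tensor factors composed with maps of norm at most one. Consequently,
$$\|[U_1\ \cdots\ U_\ell]\|^2\le r_v^u+\ell-1\le\ell h_v^u,$$
where the case $u=1$ uses the Cauchy–Schwarz inequality. The same holds for the maps $W_b$. Thus the flattening has norm at most $h_v^{(u+u')/2}$, so each bend costs $\sqrt{h_v}$.

A layer of type $++$ or $--$ has one bend in every mode. Type $+-$ has two bends in the even modes and none in the odd ones. For type $-+$ the opposite holds, and type $0$ has no bends. Let $h_{\rm e}$ and $h_{\rm o}$ be the products of $h_v$ over the even and the odd $v\ge3$. Lemma E.1 gives
$$\|H_{\tau\tau'}\|_Q\le f_\tau f_{\tau'}\|H^\circ_{\tau\tau'}\|_Q,\tag{10}$$
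where $H^\circ_{\tau\tau'}$ is the same operator with only the modes $1$ and $2$ present, and
$$f_{++}=f_{--}=\sqrt{h_{\rm e}h_{\rm o}},\qquad f_{+-}=h_{\rm e},\qquad f_{-+}=h_{\rm o},\qquad f_0=1.$$

**Step 3. Two modes, different types.** Let $\tau\ne\tau'$. If both types are nonzero, the factor of the sample index is $\delta_{ii'}\delta_{kk'}$. A Kronecker symbol has flattening norm $\sqrt n$ if its two variables have the same sign, and $1$ otherwise. Since the types differ, at most one of the two symbols is of the first kind. If one type is $0$, only one symbol remains. In both cases, removing the sample index costs at most $\sqrt n$ and leaves a tensor product of two single-layer operators.

For one layer, write $X=\Phi_2^{1/2}G\Phi_1^{1/2}$ with a standard Gaussian matrix $G$. Let $A$ and $B$ be the parts of $X$ and $X^\top$ containing the operators $a^+$. Removing mode $1$ from $A$ costs at most $1$ and leaves $V=\sum_j\sqrt{\phi_j}\,e_j\otimes a_j^+$, with $\phi=\phi^{(2)}$. Since $V^*V=\sum_j\phi_j(1+a_j^+a_j^-)$, we get $\|A\|_Q^2\le r_2+Q$. In the same way, $\|B\|_Q^2\le r_1+Q$.

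The parts of $XX^\top$ of types $++$, $--$ and $+-$ are $AB$, $B^*A^*$ and $AA^*$. The norm $\|\cdot\|_Q$ is submultiplicative for these products, because the intermediate degree never exceeds both the initial and the final degree. The part of type $-+$ has flattening norm at most $1$. The part of type $0$ is $\operatorname{Tr}(\Phi_1)\Phi_2$. Hence
$$\|H^\circ_{\tau\tau'}\|_Q\le\sqrt n\,b_\tau b_{\tau'}\qquad(\tau\ne\tau'),\tag{11}$$
where
$$b_{++}=b_{--}=\sqrt{(r_1+Q)(r_2+Q)},\qquad b_{+-}=r_2+Q,\qquad b_{-+}=Q,\qquad b_0=r_1.$$

**Step 4. Two modes, equal types.** Put $\mathbf A=\sum_iA_i\otimes A_i'$ and $\mathbf B=\sum_iB_i\otimes B'_i$. We claim that
$$\|\mathbf A\|_Q^2\le w(r_2),\qquad\|\mathbf B\|_Q^2\le w(r_1),\qquad\text{where }w(r)=nr^2+rQ+nQ+Q^2.$$
Removing mode $1$ from $\mathbf A$ costs at most $1$ and leaves
$$V=\sum_{i,j,j'}\sqrt{\phi_j\phi_{j'}}\;e_j\otimes e_{j'}\otimes a^+_{ij}a'^+_{ij'}.$$
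Put $t=\operatorname{Tr}\Phi_2$ and $N_{ki}=\sum_j\phi_ja^+_{kj}a^-_{ij}$, and define $N'_{ki}$ likewise. Then
$$V^*V=nt^2+t\sum_i(N_{ii}+N'_{ii})+\sum_{i,k}N_{ki}N'_{ki}.$$
On degree at most $Q$, the middle term is at most $r_2Q$. Moreover,
$$\sum_{i,k}N_{ik}^*N_{ik}=n\sum_{k,j}\phi_j^2a^+_{kj}a^-_{kj}+\sum_{i,k,j,j'}\phi_j\phi_{j'}\,a^+_{kj}a^+_{ij'}a^-_{ij}a^-_{kj'}\preceq nQ+Q^2,$$
because the flattening of the last sum is a permutation with weights at most $1$. The same bound holds for $N'$. By the Cauchy–Schwarz inequality, $\sum_{i,k}N_{ki}N'_{ki}\preceq nQ+Q^2$. This proves the claim for $\mathbf A$, and the proof for $\mathbf B$ is identical.

For $\tau=++$, $--$ and $+-$, the operator $H^\circ_{\tau\tau}$ equals $\mathbf A\mathbf B$, $\mathbf B^*\mathbf A^*$ and $\mathbf A\mathbf A^*$, respectively. For $\tau=-+$, removing both modes costs at most $1$ and leaves $\sum_{i,k}a_k^+a_k'^+a_i^-a_i'^-$. This is $\mathbf A\mathbf A^*$ in the scalar case $\Phi_1=\Phi_2=1$, so its norm is at most $w(1)$.

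**Step 5. Summation.** Combining (10), (11) and Step 4, we obtain
$$\|H\|_Q\le2h_{\rm e}h_{\rm o}\sqrt{w(r_1)w(r_2)}+h_{\rm e}^2w(r_2)+h_{\rm o}^2w(1)+\sqrt n\Big(\sum_\tau f_\tau b_\tau\Big)^2.$$
Since $h_3\ge h_4\ge\dots\ge1$, we have $h_{\rm e}\le h_{\rm o}\le h_3h_{\rm e}$. Put $s=Q+Q^2/\sqrt n$. Both $w(r)/n$ and $(r+Q)^2/\sqrt n$ are at most $2(r^2+s)$. Therefore
$$\|H\|_Q\le Cn\Big[r_1^2+h_{\rm e}h_{\rm o}\Big(\sqrt{(r_1^2+s)(r_2^2+s)}+h_3s\Big)\Big].$$
Finally, $s\ge\ell$ gives $s\le s^2/\ell\le C\zeta$, and
$$h_3s\le s+r_3s/\sqrt\ell\le r_3^2+2s^2/\ell\le C\sqrt{(r_1^2+\zeta)(r_2^2+\zeta)}.$$
This proves the lemma. ∎

### E.3. A dimension-free trace argument

The usual trace method would now cost the logarithm of the size of $H$. We avoid this by weighting the trace with a polynomial in the data.

**Step 1. Truncation.** Put $\eta=\sqrt n/m$. For $v\ge2$, let $P_v$ project onto the left singular vectors of $\mathtt m_v(\mathcal G)$ with singular values at least $\eta$. Let $P=P_2\otimes\dots\otimes P_m$. Apply these projectors to $\mathcal G$ one at a time. By Lemma A.1, each changes the tensor by at most $\eta$ in the norm (3).

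Partial transposition commutes with conjugation by $P$. So (9) and the definition of $\mathbb D_\ell$ give
$$\|\mathcal G\|_{(\ell)}\le\sqrt n+\big(nr_1^2+\|\Lambda(PMP)\|\big)^{1/2}.\tag{12}$$

Let $o_v\in\mathbb H_v$ be the tensor square of the appended basis vector. It is orthogonal to the range of $P_v$, and $M$ vanishes on it in mode $v$. Define the projector
$$\Pi=P_2\otimes\bigotimes_{v\ge3}\big(P_v+o_vo_v^\top\big)^{\otimes\ell}.$$
The matrix $\Lambda(PMP)$ commutes with $P_v$ acting on any single copy of $\mathbb H_v$. On a joint eigenspace of these projectors, it acts as the identity on the copies that lie in $\ker P_v$, for $v\ge3$. It vanishes if mode $2$ lies in $\ker P_2$. Replacing the copies in $\ker P_v$ by $o_v$ shows that its norm is attained on the range of $\Pi$. Since $\Pi\Lambda(PMP)\Pi=\Pi H\Pi$, we get
$$\|\Lambda(PMP)\|=\|\Pi H\Pi\|.$$

**Step 2. The weighted trace.** Put $k=1+(m-2)\ell$, so that $k\le m\ell\le q$. Let $\Psi$ be the Kronecker product of the $k$ matrices $[\,\eta^{-1}\mathtt m_v(\mathcal G),\ o_v\,]$, one for each tensor factor of $\Pi$. Then $\Pi\preceq\Psi\Psi^\top$, and the entries of $\Psi$ are polynomials of degree at most $2k$.

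Take a unit vector $\psi$ in the range of $\Pi$ with $|\psi^\top H\psi|=\|\Pi H\Pi\|$; the case $\Pi=0$ is trivial. By Jensen's inequality,
$$\|\Pi H\Pi\|^{2q}\le\psi^\top H^{2q}\psi\le\operatorname{Tr}(\Pi H^{2q})\le\|H^q\Psi\|_{\mathrm F}^2.$$
All the polynomials $H^j\Psi$ with $j\le q$ have degree at most $4q+2k\le Q$. Hence
$$\mathbb E\|\Pi H\Pi\|^{2q}\le\|H\|_Q^{2q}\;\mathbb E\|\Psi\|_{\mathrm F}^2=\|H\|_Q^{2q}\;\mathbb E\big(1+\|\mathcal G\|_{\mathrm F}^2/\eta^2\big)^k.$$
We have $\mathbb E\|\mathcal G\|_{\mathrm F}^2\le n(r_1\cdots r_m)^2$. By hypercontractivity and the choice of $q$, the last expectation is at most $(3km\,r_1\cdots r_m)^{2k}\le e^{2q}$. Lemma E.2 now gives $\|\Pi H\Pi\|_{L_{2q}}\le Cn\,\mathtt r_\ell$. Substituting this into (12) proves Theorem C.2. ∎

## Appendix F. Proof of Theorem 2.5

Put $\mathcal T=\mathcal R(\Sigma)$ and $\epsilon=\|\widehat{\mathcal E}\|_{(\ell)}$. A star marks the projectors associated with $\mathcal T$.

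For $w\ne v$ we have $\mathsf P_w\mathsf Q_v=\mathsf Q_v$. So the summands of $\Pi_{\mathcal S}$ are mutually orthogonal projectors, and
$$I-\Pi_{\mathcal S}=\sum_v\mathsf P_1\cdots\mathsf P_{v-1}(I-\mathsf P_v)(I-\mathsf Q_v).\tag{13}$$
For $\mathcal S\in\mathbb M_R$, the range of $\Pi_{\mathcal S}$ lies in $\mathbb M_{2R}$. Indeed, in the $v$-th unfolding the summand containing $\mathsf Q_v$ has rank at most $R_v$, and all other summands have their columns in the range of $\mathsf P_v$.

**Step 1. One iteration.** Let $\mathcal S\in\mathbb M_R$ and $e=\|\mathcal S-\mathcal T\|_{\mathrm F}<\gamma$. Then the unfoldings of $\mathcal S$ have ranks exactly $R_v$. The identity $(I-\mathsf P_v)\mathcal T=(I-\mathsf P_v)(\mathcal T-\mathcal S)$ gives
$$\|\mathsf P_v-\mathsf P_v^*\|=\|(I-\mathsf P_v)\mathsf P_v^*\|\le e/\gamma.$$
The same holds for $\mathsf Q_v$. Hence $\|\Pi_{\mathcal S}-\Pi_{\mathcal T}\|\le3me/\gamma$.

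The operator $\Pi_{\mathcal S}-\Pi_{\mathcal T}$ is symmetric, and its range lies in $\mathbb M_{4R}$. By duality and (6),
$$\|(\Pi_{\mathcal S}-\Pi_{\mathcal T})\widehat{\mathcal E}\|_{\mathrm F}\le3m2^m\nu\epsilon\,e/\gamma,\qquad\|\Pi_{\mathcal T}\widehat{\mathcal E}\|_{\mathrm F}\le2^{m/2}\nu\epsilon.$$
Also, $(I-\mathsf P_v)(I-\mathsf Q_v)\mathcal T=(I-\mathsf P_v)\mathsf P_v^*(I-\mathsf Q_v)(\mathcal T-\mathcal S)$. So (13) yields $\|(I-\Pi_{\mathcal S})\mathcal T\|_{\mathrm F}\le me^2/\gamma$. By (5), the error of the next iterate satisfies
$$e_+\le\mu\|\Pi_{\mathcal T}\widehat{\mathcal E}\|_{\mathrm F}+\mu m\,\frac{e+3\cdot2^m\nu\epsilon}{\gamma}\,e.\tag{14}$$

**Step 2. Contraction.** Work on the event (7), and take the constant in the gap condition large enough. By Theorem C.1, the initial error is at most $\gamma/(4\mu m)$. The quantities $3\cdot2^m\nu\epsilon$ and $2\mu\|\Pi_{\mathcal T}\widehat{\mathcal E}\|_{\mathrm F}$ obey the same bound. Then (14) gives $e_+\le\mu\|\Pi_{\mathcal T}\widehat{\mathcal E}\|_{\mathrm F}+e/2$, and the bound $e\le\gamma/(4\mu m)$ is preserved. After $T$ steps,
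$$\|\check\Sigma-\Sigma\|_{\mathrm F}\le2\mu\|\Pi_{\mathcal T}\widehat{\mathcal E}\|_{\mathrm F}+2^{-T}\gamma.$$
The last term is at most $\operatorname{Tr}(\Sigma)/(nd)\le\|\operatorname{Tr}_1\Sigma\|/n\le\sqrt{\mathtt v/n}$.

**Step 3. The noise in the tangent space.** Let $x,x'$ be independent $\mathcal N(0,\Sigma)$ vectors. Let $B$ be a matrix on the modes other than $v$, with $\|B\|_{\mathrm F}=1$. Then
$$\sum_{a,b=1}^{p_v}\mathbb E\big(x^\top(e_ae_b^\top\otimes B)x'\big)^2=\operatorname{Tr}\big(\operatorname{Tr}_v(\Sigma)\,B\,\operatorname{Tr}_v(\Sigma)\,B^\top\big)\le\|\operatorname{Tr}_v\Sigma\|^2.$$
The range of $\mathsf Q_v^*$ is an orthogonal sum of $R_v$ subspaces of the form $\mathbb H_v\otimes\operatorname{vec}(B)$. For each $v$, the range of $\mathsf P_1^*\cdots\mathsf P_m^*$ lies in an orthogonal sum of $\prod_{w\ne v}R_w$ such subspaces. Hence $\mathbb E\|\Pi_{\mathcal T}\mathcal R(xx'^\top)\|_{\mathrm F}^2\le\mathtt v$.

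Lemma A.2 and hypercontractivity now give $\|\Pi_{\mathcal T}\widehat{\mathcal E}\|_{L_s}\le C\omega^2s\sqrt{\mathtt v/n}$ for all $s\ge2$. Markov's inequality with $s=2\log(e/\delta)$ completes the proof. ∎

## Appendix G. Proof of Theorem 2.6

**Step 1. The prior.** Let $U_v$ be independent Haar unitary matrices of sizes $k_v=\lfloor p_v/4\rfloor$. Let $O_v$ be the real orthogonal matrix of size $2k_v$ representing $U_v$. Put
$$A_v=\begin{pmatrix}0&O_v\\O_v^\top&0\end{pmatrix}\oplus0,\qquad\Delta=\theta\,A_1\otimes\dots\otimes A_m,\qquad\theta^2=\frac{c_m}{nD^{m/2-1}},$$
with $c_m\le1/4$ to be chosen. Then $I+\Delta\in\mathcal C$. The number $s=\|\Delta\|_{\mathrm F}$ is deterministic, and $s^2\ge2^{-m}\theta^2d$.

Primes denote independent copies. The variable $t_{v,j}=\operatorname{Tr}(A_vA_v')^j$ has the law of $4\operatorname{Re}\operatorname{Tr}U_v^j$. This function of $U_v$ is centered and $4j\sqrt{k_v}$-Lipschitz in the Frobenius norm. A centered $1$-Lipschitz function on the unitary group of size $k_v$ has $\psi_2$-norm at most $C/\sqrt{k_v}$ (Meckes and Meckes, 2013). Hence
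$$\|t_{v,j}\|_{L_k}\le Cj\sqrt k\qquad\text{for all }j,k\ge1.\tag{15}$$

**Step 2. The truncated likelihood ratio.** Let $\mathcal L_\Delta$ be the density of the sample under $I+\Delta$ with respect to its law under $I$. Let $\mathbb E_0$ be the expectation under $I$, and let $\mathcal L_\Delta^{\le D}$ be the projection of $\mathcal L_\Delta$ onto polynomials of degree at most $D$. A Gaussian integral gives
$$\mathbb E_0\,\mathcal L_\Delta\mathcal L_{\Delta'}=\det(I-\Delta\Delta')^{-n/2}=\exp\Big(\frac n2\sum_{j\ge1}\frac{\theta^{2j}}j\prod_vt_{v,j}\Big).$$
For one observation, the generating function of the Hermite moments is $u\mapsto\exp(u^\top\Delta u/2)$. So the odd Hermite components of $\mathcal L_\Delta$ vanish, and the component of degree $2k$ is homogeneous of degree $k$ in $\Delta$. By the exponential formula, $\mathbb E_0\,\mathcal L^{\le D}_\Delta\mathcal L^{\le D}_{\Delta'}=\sum_{k\le D/2}y_k$, where $y_0=1$ and
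$$y_k=\frac{\theta^{2k}}{k!}\sum_{\pi\in S_k}\ \prod_{\text{cycles }c\text{ of }\pi}\Big(\frac n2\prod_vt_{v,|c|}\Big).$$

Let $\#\pi$ be the number of cycles of $\pi$. By (15), Hölder's inequality and the bound $\prod_c|c|\le2^k$, we have $\mathbb E\prod_c|t_{v,|c|}|\le C^kk^{\#\pi/2}$ for each $v$. Put $a=nk^{m/2}$, so that $a\ge k$. Since the modes are independent and $\sum_\pi a^{\#\pi}=a(a+1)\cdots(a+k-1)\le(2a)^k$,
$$\mathbb E|y_k|\le\frac{(2aC^m\theta^2)^k}{k!}\le\big(2eC^m\theta^2nk^{m/2-1}\big)^k\le2^{-k}$$
for $1\le k\le D$, provided that $c_m$ is small enough. Thus
$$\mathbb E_{\Delta,\Delta'}\big|\mathbb E_0\,\mathcal L^{\le D}_\Delta\mathcal L^{\le D}_{\Delta'}\big|\le2.\tag{16}$$
The second claim of the theorem follows from (16) and the Cauchy–Schwarz inequality.

**Step 3. Estimation.** Let $\epsilon^2$ be the maximal risk of $\widehat S$ on $\mathcal C$, and put $F=\widehat S-I$. Since $I\in\mathcal C$, we have $\mathbb E_0\|F\|_{\mathrm F}^2\le\epsilon^2$. Under $I+\Delta$, the mean of $\langle F,\Delta\rangle$ is at least $s^2-s\epsilon$. Averaging over the prior and using (16), we obtain
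$$s^2-s\epsilon\le\mathbb E_0\big\langle F,\mathbb E_\Delta[\mathcal L_\Delta^{\le D}\Delta]\big\rangle\le\epsilon\Big(\mathbb E_{\Delta,\Delta'}\big[\langle\Delta,\Delta'\rangle\,\mathbb E_0\,\mathcal L^{\le D}_\Delta\mathcal L^{\le D}_{\Delta'}\big]\Big)^{1/2}\le\sqrt2\,s\epsilon.$$
Hence $\epsilon\ge s/(1+\sqrt2)$, which proves the first claim. ∎
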